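\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\n{\mathbf n}
\def\e{\mathbf e}
\def\w{\mathbf w}
\def\x{\mathbf x}
\def\z{\mathbf z}
\def\bxi{\boldsymbol\xi}
\def\rb{\bar\rho}
\def\sgb{\bar\sigma}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\tr{\mathop{\rm tr}}

\begin{document}
\begin{center}
{\LARGE A rotating and accelerating\\[2mm] radiating dyon solution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4in}

\begin{abstract}
We determine the Kerr-Schild solutions of the Einstein-Maxwell equations with
electrically and magnetically charged null fluid, when the fluid and a non-null
electromagnetic field are aligned with the Kerr-Schild vector. The mass turns
out to be an arbitrary function of retarded time and angles. An explicit family,
free of axial singularities, extends the radiating dyon of Chamorro and
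Virbhadra to a source which accelerates and whose spin varies in magnitude and
direction. We give conditions under which the dominant energy condition holds in
an exterior region. We also obtain a rotating solution of Bonnor-Vaidya type,
with no magnetic charge or current, which discharges to the Kerr solution. The
energy, momentum, angular momentum, and power output are found in closed form.
\end{abstract}
\newpage

The exterior field of a radiating body is well understood as long as the body
does not rotate. Vaidya \cite{V} allowed the Schwarzschild mass to depend on
retarded time, and Bonnor and Vaidya \cite{BV} did the same for the electric
charge. Chamorro and Virbhadra (CV) \cite{CV} added a variable magnetic charge
and computed the energy, momentum, and power output of the resulting dyon.
Kinnersley \cite{Kin} set the Vaidya source in arbitrary motion, and charged
versions of his solution were given in \cite{acc}. In each case the matter
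consists exactly of null fluid and, possibly, a Maxwell field.

Rotation has proved harder. If the mass in the Kerr metric is made a function of
retarded time \cite{CK}, the source is not a null fluid and violates the null
energy condition \cite{DT}. The same substitution has been made in the
Kerr-Newman metric \cite{GHJ}. Uncharged rotating Kerr-Schild (KS) solutions with
null fluid do exist \cite{pure}, but their mass is tied to their rays by a
differential constraint, and the known examples are mostly axially symmetric.
Hogan and co-workers \cite{Hog} constructed rotating analogues of the Vaidya and
Kinnersley metrics with more general matter. Shear-free rays can be generated
from a complex world line, an idea of Newman and co-workers \cite{New} which has
been applied to non-stationary KS metrics in \cite{BK}. For source-free Maxwell
fields, Debney, Kerr and Schild (DKS) \cite{DKS} reduced the KS problem to
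equations in three variables (see \cite{Lind} for general algebraically special
fields). They integrated these in the absence of electromagnetic radiation, which
Burinskii \cite{Bur} later included in a low-frequency limit.

We know of no exact rotating counterpart of the radiating solutions of \cite{BV}
and \cite{CV}, and our purpose is to supply one. We show that when the fluid may
carry both kinds of charge, the constraint on the mass merely determines the
electromagnetic radiation. The trajectory, the spin, the charge function, and the
mass function can then be chosen independently. After deriving the solution we
examine the sign of the fluid density, construct a rotating subfamily without
magnetic charge, and evaluate the conserved quantities. We set $G=c=1$ and use
the signature $(+,-,-,-)$. Latin indices run over $0,\dots,3$ and Greek indices
over $1,2,3$. All functions are smooth.

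The field equations are those of CV, with the fluid and both currents flowing
along a null vector $\ell^i$:
\be
R_i{}^k-\tfrac12 g_i{}^kR=8\pi\left(E_i{}^k+\mu\,\ell_i\ell^k\right),
\label{ein}
\ee
\be
\frac1{\sqrt{-g}}\left[\sqrt{-g}\left(F^{ik}+i\,{}^\star F^{ik}\right)\right]_{,k}
=4\pi j\,\ell^i ,\qquad j=j_e+ij_m ,
\label{max}
\ee
where
\[
4\pi E_i{}^k=-F_{ip}F^{kp}+\tfrac14 g_i{}^kF_{ps}F^{ps},\qquad
{}^\star F^{ik}=\frac{\varepsilon^{ikps}F_{ps}}{2\sqrt{-g}},\qquad
\varepsilon^{0123}=1 .
\]
Here $\mu$, $j_e$, and $j_m$ are the densities of energy, electric charge, and
magnetic charge of the fluid. We call a solution an {\it aligned KS solution} if
\be
g_{ik}=\eta_{ik}-f\,\ell_i\ell_k ,\qquad F_{ik}\ell^k\propto\ell_i ,
\label{ks}
\ee
with $\eta_{ik}$ the Minkowski metric.

The solution will be written in coordinates $t,u,\theta,\phi$. A dot stands for
$\partial/\partial u$ at fixed $t,\theta,\phi$, and a bar for complex
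conjugation. On a quantity of spin weight $s$ we put
\[
\eth=\partial_\theta+\frac{i}{\sin\theta}\,\partial_\phi-s\cot\theta ,\qquad
\bar\eth=\partial_\theta-\frac{i}{\sin\theta}\,\partial_\phi+s\cot\theta ,
\]
so that $[\eth,\bar\eth]=-2s$. For a function $L(u,\theta,\phi)$ of spin weight
$1$ we define
\be
\begin{aligned}
&\delta=\eth-L\,\partial_u ,\qquad \sigma=d\theta+i\sin\theta\,d\phi ,\qquad
d\Omega=\sin\theta\,d\theta\wedge d\phi ,\\
&\lambda=du+\Re(\bar L\sigma),\qquad \rho=t-u+\tfrac12\bar\delta L ,\qquad
r=\Re\rho ,\qquad \Sigma=|\rho|^2 .
\end{aligned}
\label{defs}
\ee
Our main result is the following.

\medskip
{\it Let $L$, $Q$, $N$ be complex functions of $u,\theta,\phi$, of spin weights
$1$, $0$, $-1$, and let $m$ be a real function of the same variables, such that
\be
\delta L=0 ,\qquad (\delta-2\dot L)Q=0 ,
\label{c1}
\ee
\be
(\delta-3\dot L)m=2Q\bar N .
\label{c2}
\ee
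Then, wherever $\rho\ne0$, the metric
\be
ds^2=2\lambda\,dt-(1+f)\lambda^2-|\rho\sigma+\dot L\lambda|^2 ,\qquad
f=\frac{2mr-|Q|^2}{\Sigma},
\label{metric}
\ee
and the field $\frac12F_{ik}\,dx^i\wedge dx^k=\Re{\cal F}$, where
\be
{\cal F}=-d\left(\frac{Q\lambda}{\rho}\right)-iQ\,d\Omega+N\sigma\wedge\lambda ,
\label{field}
\ee
form an aligned KS solution of {\rm(\ref{ein})} and {\rm(\ref{max})}, with
$\ell_i\,dx^i=\lambda$ and
\be
4\pi\Sigma\,j=I ,\qquad I\equiv(\delta-\dot L)N-\dot Q ,
\label{cur}
\ee
\be
4\pi\Sigma\,\mu=K-\Re\frac{Q\bar I}{\rho},\qquad K\equiv-\dot m-|N|^2 .
\label{mu}
\ee
Conversely, every aligned KS solution with non-null $F_{ik}$ has this form, with
$Q\ne0$, near each point of the dense open set $f\ne0$.}
\medskip

When $Q\ne0$, equation (\ref{c2}) is just the definition of $N$, so that $m$ is
arbitrary. If one imposes in addition $I=K=0$, the fluid disappears and one
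recovers the DKS equations in another notation.

To prove the result we first transfer the equations to flat space. Take Cartesian
coordinates $(t,\x)$ for $\eta_{ik}$, and scale $\ell^i$ so that $\ell^i=(1,\n)$.
Let $\theta,\phi$ be the polar angles of the unit vector $\n$, and put
\[
\e=\eth\n ,\qquad e^i=(0,\e),\qquad \Pi^{ik}=\Re(e^i\bar e^k),
\]
\[
D=\ell^i\partial_i ,\qquad \Theta=\partial_i\ell^i ,\qquad A=Df+\Theta f .
\]
Then $\e\cdot\e=0$, $\e\cdot\bar\e=2$, $\eth\e=0$, and $\e\cdot d\n=\sigma$.
Derivatives of a quantity of spin weight $s$ always include the connection term
$is\cos\theta\,d\phi$. With this convention $d\e=-\n\sigma$ and $d\sigma=0$.

We use two standard facts about KS metrics \cite{GG}. First, where $f\ne0$ the
vector $\ell^i$ is geodesic if and only if $R_{ik}\ell^i\ell^k=0$. Second, if it
is geodesic, the mixed components $R_i{}^k$ equal their linear approximation in
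$f$. Equations (\ref{ein}) and (\ref{ks}) give $R_{ik}\ell^i\ell^k=0$. Hence
$D\n=0$ and, the lower index being raised with $\eta^{ik}$ from now on,
\be
2R^{ik}=\Box(f\ell^i\ell^k)-\partial^i(A\ell^k)-\partial^k(A\ell^i),\qquad
R=-(D+\Theta)A .
\label{ric}
\ee
Equivalently, the Einstein tensor is given by
\be
\begin{aligned}
&2G^{ik}=\partial_ph^{ikp},\\
&h^{ikp}=A(\eta^{ik}\ell^p-\eta^{ip}\ell^k)+\partial^p(f\ell^i\ell^k)
-\partial^k(f\ell^i\ell^p).
\end{aligned}
\label{sup}
\ee
We have $\sqrt{-g}=1$, and by (\ref{ks}) the components $F^{ik}$ are the same for
$g$ and for $\eta$. Thus (\ref{max}) and $E_i{}^k$ take their flat forms.
Alignment means that the electric and magnetic vectors, $F^{0\alpha}$ and
${}^\star F^{0\alpha}$, satisfy ${\bf E}+i{\bf B}=\Phi\n+\chi\e$. The field is
non-null when $\Phi\ne0$, and
\be
8\pi E^{ik}=|\Phi|^2(\eta^{ik}+2\Pi^{ik})+2|\chi|^2\ell^i\ell^k
-2\Re\left[\bar\Phi\chi\,(\ell^ie^k+e^i\ell^k)\right].
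\label{emt}
\ee
The right side of (\ref{ein}) is traceless, so that $R=0$.

We next show that the rays have no shear if $\Phi\ne0$. Let $B$ be the $2\times2$
matrix obtained by projecting $\partial_\alpha n^\beta$ on the plane orthogonal
to $\n$. Then $\tr B=\Theta$, and $D\n=0$ implies $D\Theta=-\tr B^2$. The
projection of (\ref{ein}) on this plane reads
\be
A(B+B^T)-2fB^TB=2|\Phi|^2\,{\bf 1}.
\label{trans}
\ee
In particular $f$ cannot vanish on an open set. Write
$B=\frac12\Theta{\bf 1}+S+\omega\epsilon$, with $S$ symmetric and traceless and
$\epsilon$ the rotation through a right angle. The traceless part of
(\ref{trans}) is $(Df)S=2f\omega S\epsilon$. On the open set where $f\ne0$ and
$S\ne0$, the matrices $S$ and $S\epsilon$ are independent, so that
$Df=\omega=0$. There (\ref{ric}) and the trace of (\ref{trans}) give
\[
R=-f(\Theta^2-\tr B^2)=-2|\Phi|^2\ne0 ,
\]
which is impossible. Hence $S=0$. Since $B\ne0$ by (\ref{trans}), $B$ is
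invertible.

It follows that $t$, $u=t-\n\cdot\x$, $\theta$, and $\phi$ are local coordinates.
The last three label the rays, and $D=\partial/\partial t$ in these coordinates.
The part $\w$ of $\x$ orthogonal to $\n$ is constant on each ray. With
$L=\e\cdot\w$ we have, as in \cite{New},
\be
\x=(t-u)\n+\w ,\qquad \w=\Re(\bar L\e).
\label{map}
\ee
Then $dt-\n\cdot d\x=\lambda$, and any quantity $h$ has the differential
\be
dh=(Dh)\,dt+\dot h\,\lambda+\tfrac12(\delta h\,\sgb+\bar\delta h\,\sigma).
\label{dh}
\ee
In particular
\[
\vartheta\equiv\e\cdot d\x=(t-u)\sigma+dL
=\rho\sigma+\dot L\lambda+\tfrac12(\delta L)\sgb ,
\]
and the absence of shear is the condition $\delta L=0$. Conversely, for any $L$
with $\delta L=0$, (\ref{map}) is a local change of coordinates wherever
$\rho\ne0$, and it defines a geodesic field $\ell^i$. The flat metric is
$\lambda(2dt-\lambda)-|\vartheta|^2$, which gives the form of $ds^2$ in
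(\ref{metric}). It remains to solve the field equations on such a congruence, and
the calculation below proves both directions of the result.

From $\vartheta=\rho\sigma+\dot L\lambda$ and (\ref{dh}) we read off
\be
\e\cdot\nabla=\frac{\delta}{\rb},\qquad
\n\cdot\nabla=-\partial_u+\frac{\dot{\bar L}}{2\rb}\,\delta
+\frac{\dot L}{2\rho}\,\bar\delta ,
\label{grad}
\ee
\be
\partial^i\ell^k=-\Re\frac{(e^i+\dot L\ell^i)\bar e^k}{\rho},\qquad
\Theta=\frac1\rho+\frac1\rb=\frac{D\Sigma}{\Sigma}.
\label{dl}
\ee
The commutator $[\delta,\bar\delta]=-2s+2(\rho-\rb)\partial_u$, applied to $L$,
gives the first of the following identities. The second comes from (\ref{defs})
and (\ref{dh}).
\be
\delta\rho=(\rho-\rb)\dot L ,\qquad
d\lambda=\lambda\wedge\Re(\dot L\sgb)+\tfrac12(\rho-\rb)\,\sigma\wedge\sgb .
\label{id}
\ee

Consider now Maxwell's equations. The complex two-form associated with
${\bf E}+i{\bf B}$ is
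\[
{\cal F}=\Phi\left(dt\wedge\lambda+\tfrac12\vartheta\wedge\bar\vartheta\right)
+\chi\,\vartheta\wedge\lambda ,
\]
and (\ref{max}) says that $d{\cal F}=4\pi ij\,\Sigma\,\lambda\wedge d\Omega$.
Define $Q$ and $N$, which may for the moment depend on $t$, by
\be
\Phi=\frac{Q}{\rho^2},\qquad
\chi=\frac1\rho\left[N-\frac12\bar\delta\left(\frac Q\rho\right)\right].
\label{phichi}
\ee
Using (\ref{dh}), (\ref{id}), and $\sigma\wedge\sgb=-2i\,d\Omega$, we get
\[
{\cal F}+d\left(\frac{Q\lambda}{\rho}\right)
=\frac{DQ}{\rho}\,dt\wedge\lambda
+\frac{\delta Q-2\dot LQ}{2\rho}\,\sgb\wedge\lambda
-iQ\,d\Omega+N\sigma\wedge\lambda .
\]
The coefficient of $dt\wedge\sigma\wedge\sgb$ in $d{\cal F}$ is
$\rb\,DQ/(2\rho)$, so that $DQ=0$. The coefficients of
$dt\wedge\sgb\wedge\lambda$ and $dt\wedge\sigma\wedge\lambda$ then vanish if and
only if $\delta Q=2\dot LQ$ and $DN=0$. What is left is
$d{\cal F}=iI\,\lambda\wedge d\Omega$. This establishes (\ref{c1}),
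(\ref{field}), and (\ref{cur}).

We turn to Einstein's equations. By (\ref{ric}) and (\ref{dl}), $R=0$ means
$D^2(\Sigma f)=0$. Thus $\Sigma f=2mr-C$ and $A=2m/\Sigma$, with $m$ and $C$ real
and constant along the rays. Substitution of (\ref{dl}) in (\ref{ric}) gives
\[
2R^{ik}=\left(A\Theta-\frac{2f}{\Sigma}\right)\Pi^{ik}+(\Box f)\ell^i\ell^k
+\ell^iX^k+X^i\ell^k ,
\]
where
\[
X^k=2\,\partial_pf\,\partial^p\ell^k+f\,\Box\ell^k-\partial^kA
+A\Re(\dot L\bar e^k/\rho).
\]
The coefficient of $\Pi^{ik}$ equals $2C/\Sigma^2$, and comparison with
(\ref{emt}) gives $C=|Q|^2$. We then have
$R^{ik}-8\pi E^{ik}=\ell^iT^k+T^i\ell^k$ for some real vector $T^k$. The left
side is traceless, so that $\ell_kT^k=0$. Therefore (\ref{ein}) holds for some
$\mu$ if and only if the quantity
\be
\e\cdot{\bf T}=\tfrac12\,\e\cdot{\bf X}+2\Phi\bar\chi
\label{eT}
\ee
vanishes.

To evaluate it, let $Z=\e\cdot\nabla+\dot LD$. From (\ref{id}),
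$Z\rho=\dot L\rho/\rb$, and from $d\e=-\n\sigma$ we have
$\nabla\cdot\e=-\dot L/\rho$. Since $\partial_i\e\cdot\partial^i\n=0$,
\[
\e\cdot\Box\n=-\partial_i\left(\frac{e^i+\dot L\ell^i}{\rho}\right)
=\frac{Z\rho}{\rho^2}-\frac{\nabla\cdot\e+\dot L\Theta}{\rho}=0 .
\]
Consequently
\[
\rb\,\e\cdot{\bf X}=-\frac2\rho\,\rb Zf+\delta A+\frac{\rb}{\rho}\dot LA .
\]
With $f=m/\rho+m/\rb-(Q/\rho)(\bar Q/\rb)$, equations (\ref{c1}) and (\ref{id})
give
\[
\rb Zf=(\delta m-\dot Lm)\Theta-\frac{m\,\delta\rb}{\rb^2}
-\frac Q\rho\,\delta\left(\frac{\bar Q}{\rb}\right),
\]
\[
\delta A+\frac{\rb}{\rho}\dot LA
=\frac2\Sigma\left(\delta m-\dot Lm-\frac{m\,\delta\rb}{\rb}\right)
+\frac{4\dot Lm}{\rho^2}.
\]
Hence $\rho^2\rb\,\e\cdot{\bf X}=2Q\,\delta(\bar Q/\rb)-2(\delta-3\dot L)m$.
Inserting this and (\ref{phichi}) in (\ref{eT}), we obtain
\[
\rho^2\rb\;\e\cdot{\bf T}=2Q\bar N-(\delta-3\dot L)m ,
\]
whose vanishing is (\ref{c2}).

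Only $\mu$ remains to be found. By (\ref{sup}), $\partial_kG^{0k}=0$, while
Poynting's theorem gives $\partial_kE^{0k}=-\Re(\Phi\bar j)$. Therefore
$D(4\pi\Sigma\mu)=\Re(Q\bar I/\rho^2)$. This yields the first equation of
(\ref{mu}), with some function $K(u,\theta,\phi)$. All our expressions are
rational in $t$, so we may find $K$ by letting $t\to\infty$. We have
$2G^{00}=\nabla\cdot{\bf U}$, where $U^\alpha=h^{00\alpha}$ has the components
\be
\n\cdot{\bf U}=\Theta f ,\qquad
\e\cdot{\bf U}=\frac{\dot Lf}{\rho}-\frac{\delta f}{\rb}.
\label{U}
\ee
Both are $O(r^{-2})$, and $\Theta f=4m/r^2+O(r^{-3})$. By (\ref{grad}),
$G^{00}=-2\dot m/r^2+O(r^{-3})$. By (\ref{emt}) and (\ref{phichi}),
$8\pi E^{00}=2|N|^2/r^2+O(r^{-3})$. Thus $K=-\dot m-|N|^2$, and the proof is
complete.

We now solve (\ref{c1}) on the whole sphere, using the complex world line of
\cite{New}. Let $\z(\tau)$ be a complex three-vector and $q(\tau)$ a function
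without zeros, both holomorphic in a strip $|\Im\tau|<b$. Write
$\z={\bf y}+i{\bf a}$, with ${\bf y}$ and ${\bf a}$ holomorphic and real for real
$\tau$. They play the parts of the trajectory and of the Kerr spin vector. Assume
that
\be
|\z'|\le v<1\ \ \hbox{in the strip},\qquad
b_0\equiv\frac{1}{1-v}\,\sup_{\tau\ {\rm real}}|{\bf a}(\tau)|<b ,
\label{adm}
\ee
where the prime denotes $d/d\tau$ and the norm is Hermitian. The map
$\tau\mapsto u+\n\cdot\z(\tau)$ is a contraction of the closed strip
$|\Im\tau|\le b_0$ into itself. Let $\tau(u,\n)$ be its fixed point, and put
\be
V=1-\n\cdot\z'(\tau),\qquad L=\e\cdot\z(\tau),\qquad Q=\frac{q(\tau)}{V^2}.
\label{wl}
\ee
Since $|V|\ge1-v$, the function $\tau$ is smooth. Differentiation of
$\tau=u+\n\cdot\z$ gives $\dot\tau=1/V$ and $\eth\tau=L/V$. Hence
\[
\delta\tau=0 ,\qquad \delta L=0 ,\qquad \delta V=-\e\cdot\z'=-\dot LV ,
\]
and (\ref{c1}) holds. We conclude that {\it every $\z$ satisfying
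{\rm(\ref{adm})}, every $q$ without zeros, and every real function
$m(u,\theta,\phi)$ on $\mathbb R\times S^2$ give an exact solution which is
smooth for all $u$, all $r>0$, and all angles.} There is no singularity on the
axis, because (\ref{metric}) and (\ref{field}) do not depend on the phase of
$\e$.

The total charges follow from $\oint{\cal F}=-4\pi i(q_e+iq_m)$, the integral
being taken over a sphere of constant $u$ and $t$. On it
$\sigma\wedge\lambda=-iL\,d\Omega$, so that
\be
q_e+iq_m=\langle Q+LN\rangle ,
\label{charge}
\ee
where $\langle\ \rangle$ is the average over the unit sphere.

The solution has the following special cases.
$(a)$ For $L=0$, $m=M(u)$, and $Q=q_e(u)+iq_m(u)$, where no analyticity is
needed, it is the CV dyon. This includes the Bonnor-Vaidya and Vaidya solutions.
$(b)$ For ${\bf a}=0$, $m=M(\tau)/V^3$, and $N=0$, it is the Kinnersley solution
when $q=0$, and the accelerated charge of \cite{acc} when $q$ is a real constant
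times $1-{\bf y}'\cdot{\bf y}'$.
$(c)$ For $\z=(0,0,ia)$ and constant $a$, $m$, and $q$, it is the dyonic
Kerr-Newman solution.
$(d)$ For the same $\z$, with $m=M(u)$ and any $q$, it is the simplest rotating
radiating dyon:
\be
\begin{aligned}
&ds^2=(1-f)\lambda^2+2\lambda\,(dr+a\sin^2\theta\,d\phi)
-\Sigma\,(d\theta^2+\sin^2\theta\,d\phi^2),\\
&L=-ia\sin\theta ,\qquad \lambda=du-a\sin^2\theta\,d\phi ,\qquad
\rho=r-ia\cos\theta ,\\
&f=\frac{2M(u)r-|q(u+ia\cos\theta)|^2}{r^2+a^2\cos^2\theta},\qquad
N=-\frac{ia\dot M\sin\theta}{2\bar Q}.
\end{aligned}
\label{kerr}
\ee

The Maxwell field obeys the dominant energy condition, and so the total source
obeys it wherever $\mu\ge0$. In general this can be expected only outside some
radius. Already in the Bonnor-Vaidya solution $\mu$ can change sign at small $r$,
where the Lorentz force turns the fluid back \cite{Ori}. By (\ref{mu}), if $K>0$
for all angles and all $u$ in a compact interval, then on that interval
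\be
\mu>0\qquad\hbox{for}\qquad r>\max\frac{|QI|}{K}.
\label{pos}
\ee
The condition $K>0$ can be met for every world line (\ref{adm}). It suffices to
take $\dot m<0$ and to multiply $q$ by a large constant, which divides $N$ by that
constant.

It can also be met for every $q$ if the spin is small. Replace ${\bf a}$ by
$\beta{\bf a}$ with $0\le\beta\le1$, which preserves (\ref{adm}). Take
$m=\Re[M(\tau)/V^3]$, where $M$ is holomorphic and is positive for real $\tau$.
At $\beta=0$ we have $N=0$ and $K=-(VM'+3M\,\n\cdot{\bf y}'')/V^5$. This is
positive if $-(1-v)M'>3M|{\bf y}''|$ for the values of $\tau$ concerned. By
continuity $K$ stays positive on the compact interval for small $\beta$.

For case $(d)$ with constant $Q\ne0$ one can be more precise. The metric is then
the Kerr-Newman metric with variable mass \cite{GHJ}, and our result resolves its
source exactly into a Maxwell field and a null fluid with
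\be
\begin{aligned}
&8\pi\Sigma\,\bar Q\,j=a^2\ddot M\sin^2\theta-2ia\dot M\cos\theta ,\\
&4\pi\Sigma^2\mu=-r^2\dot M-\frac12a^2r\ddot M\sin^2\theta
-\frac{a^2\dot M^2\,\Sigma\sin^2\theta}{4|Q|^2}.
\end{aligned}
\ee
For $r\ge|a|$ we have $\Sigma\sin^2\theta\le r^2$. Hence $\mu\ge0$ throughout
$r\ge|a|$ if
\be
-\dot M\ \ge\ \frac{|a|}{2}\max(\ddot M,0)+\frac{a^2\dot M^2}{4|Q|^2}.
\label{cond}
\ee
For example, let $2M=M_1+M_2-(M_1-M_2)\tanh(u/u_0)$ with $M_1>M_2$. Then
(\ref{cond}) holds for all $u$ once $u_0\ge|a|+a^2(M_1-M_2)/(8|Q|^2)$. A charged
Kerr-Newman solution can therefore radiate down to any smaller mass with the
dominant energy condition satisfied in $r\ge|a|$ at all times. This contrasts with
the uncharged case \cite{DT}.

In the last example the fluid carries magnetic charge even when $Q$ is real. We
now show that rotation does not require this. Keep $\z=(0,0,ia)$ with $a>0$, take
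real constants $M_0$, $q_0\ne0$, and $k>0$ with $\kappa\equiv ka<\pi/2$, and put
\be
\psi=\kappa\cos\theta ,\qquad Q=q_0\,e^{-ku-i\psi},\qquad
m=M_0+k|Q|^2H(\theta).
\label{el}
\ee
Equations (\ref{c2}), (\ref{cur}), and (\ref{mu}) give
\be
\begin{aligned}
&N=\tfrac12kQ\,(H_\theta+2i\kappa H\sin\theta),\\
&I=kQ\left[1+\tfrac12(H_{\theta\theta}+H_\theta\cot\theta)
+i(\kappa H_\theta\sin\theta+2\psi H)\right],\\
&K=k^2|Q|^2\left(2H-\kappa^2H^2\sin^2\theta-\tfrac14H_\theta^2\right).
\end{aligned}
\label{NIK}
\ee
The magnetic current vanishes when $\Im I=0$, that is, when
\be
\left(\sin\theta\,\sin^2\psi\;H_\theta\right)_\theta
=\zeta\,\sin\theta\,\sin^2\psi ,\qquad \zeta\equiv4H\psi\cot\psi-2 .
\label{ode}
\ee

This equation is singular at the poles and at the equator. To obtain a solution
regular at all three, regard $\theta\in[0,\pi/2]$ as a coordinate on the unit
four-sphere $Y_1^2+\dots+Y_5^2=1$, with $\cos^2\theta=Y_3^2+Y_4^2+Y_5^2$. The
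volume element is proportional to $\sin\theta\cos^2\theta\,d\theta$. The
functions $\nu=(\sin\psi/\psi)^2$ and $\psi\cot\psi$ are even in $\psi$, and so
are smooth and positive on the four-sphere. Equation (\ref{ode}) is the form
taken by
\[
-\nu^{-1}\,{\rm div}(\nu\,{\rm grad}\,H)+4H\psi\cot\psi=2
\]
on functions of $\theta$. The operator on the left is elliptic, self-adjoint with
weight $\nu$, and strictly positive on a compact manifold. There is therefore
exactly one solution, and it is smooth. By uniqueness it is invariant under
$O(2)\times O(3)$, so it depends only on $\theta$. Its restriction to the
two-sphere $Y_4=Y_5=0$ is a smooth solution of (\ref{ode}), even under
$\theta\to\pi-\theta$. Evaluating the equation at the minimum and at the maximum
of $H$, we find
\be
\frac12\le H\le\frac{\tan\kappa}{2\kappa}.
\label{bound}
\ee
The reflection $\theta\to\pi-\theta$ takes $Q+LN$ to its complex conjugate, so
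that $q_m=0$ by (\ref{charge}).

Suppose now that $\kappa\le1/2$. Then (\ref{bound}) gives $0.5\le H\le0.55$ and
$|\zeta|\le0.2$. We integrate (\ref{ode}) once from the equator and once from the
pole, using $\sin\psi\ge\cos\theta\sin\kappa$ in the second case. For
$0<\theta<\pi/2$ this gives
\[
|H_\theta|\le0.2\cot\theta ,\qquad
|H_\theta|\le0.2\,\frac{\tan(\theta/2)}{\cos^2\theta}.
\]
The first bound for $\theta\ge\pi/4$ and the second for $\theta\le\pi/4$ show
that $|H_\theta|\le0.2$. Thus $K\ge0.91\,k^2|Q|^2$. Since $I$ is real,
(\ref{NIK}) and the first bound also give
\[
\frac{I}{kq_0e^{-ku}}=\frac{\kappa H_\theta\sin\theta+2\psi H}{\sin\psi}
\in[\,0.8,\ 1.36\,].
\]
It follows that $4\pi\Sigma\mu\ge k^2|Q|^2\,[0.91-1.36/(kr)]$.

We have shown that {\it {\rm(\ref{el})} is a four-parameter family of rotating
solutions with electrically charged null fluid and no magnetic charge or current.
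For $ka\le1/2$ the fluid density is positive at all times in $r\ge3/(2k)$.} As
$u\to\infty$ the solution tends to the Kerr solution with parameters $M_0$ and
$a$. For $k=1/(2a)$ and $a\le3M_0/5$, the region of positivity includes all $r$
greater than or equal to the horizon radius of this final Kerr solution. As
$a\to0$ at fixed $k$ we recover the Bonnor-Vaidya solution with $q_e=q_0e^{-ku}$
and $M=M_0+kq_e^2/2$.

Lindquist, Schwartz and Misner \cite{LSM} found the energy, momentum, and power
output of the Vaidya spacetime from the Landau-Lifshitz (LL) pseudotensor. CV did
the same for their dyon and noticed that the Einstein pseudotensor leads to
identical values. This agreement holds for all KS metrics \cite{GG,ACV}. In our
notation the LL pseudotensor is $\partial_ph^{ikp}/16\pi$, with $h^{ikp}$ as in
(\ref{sup}). The Einstein superpotential is $g_{is}h^{skp}$, which equals
$\eta_{is}h^{skp}$ because $\ell_sh^{skp}=0$. We now evaluate the energy and
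momentum common to the two prescriptions, and the LL angular momentum, for any of
our solutions that is regular on the sphere.

We integrate over a surface of constant $u$ and $t$, and let $t\to\infty$. Its
vector area element is
\[
d{\bf S}=-\Sigma\,\nabla u\,d\Omega
=\Sigma\left[\n+\Re\frac{\bar L(\e+\dot L\n)}{\rho}\right]d\Omega .
\]
The enclosed energy is $\oint{\bf U}\cdot d{\bf S}/16\pi$, and (\ref{U}) gives
${\bf U}\cdot d{\bf S}\to4m\,d\Omega$. Let ${\bf c}$ be a constant unit vector.
The components of momentum and angular momentum along ${\bf c}$ correspond to
$\bxi={\bf c}$ and $\bxi={\bf c}\times\x$. In both cases
\[
\xi^\alpha\partial_\beta h^{\alpha0\beta}=\nabla\cdot{\bf Y},\qquad
Y^\beta=\xi^\alpha h^{\alpha0\beta}+fn^\alpha\partial_\beta\xi^\alpha ,
\]
with Euclidean summation, and the required quantity is
$\oint{\bf Y}\cdot d{\bf S}/16\pi$. From (\ref{sup}) and (\ref{dl}),
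\[
\n\cdot{\bf Y}=\Theta f\,\bxi\cdot\n ,
\]
\[
\e\cdot{\bf Y}=\left(A-\frac f\rb\right)\bxi\cdot\e+(\bxi\cdot\n)\,\e\cdot{\bf U}
+f\,\n\cdot(\e\cdot\nabla)\bxi ,
\]
where $A-f/\rb=O(r^{-3})$. For a translation,
${\bf Y}\cdot d{\bf S}\to4m\,{\bf c}\cdot\n\,d\Omega$. For a rotation,
$\bxi\cdot\n={\bf c}\cdot(\w\times\n)$ is bounded and
$\e\cdot{\bf Y}=-(2m/r)\,\e\cdot({\bf c}\times\n)+O(r^{-2})$. The normal and
transverse parts of ${\bf Y}$ then contribute $4$ and $2$ times
$m\,{\bf c}\cdot(\w\times\n)\,d\Omega$, respectively. The total energy, momentum,
and angular momentum are thus
\be
E=\langle m\rangle ,\qquad {\bf P}=\langle m\,\n\rangle ,\qquad
{\bf J}=\tfrac32\,\langle m\,\w\times\n\rangle .
\label{EPJ}
\ee

In case $(d)$ we have $\w\times\n=a(\hat{\bf z}-\n\cos\theta)$, with
$\hat{\bf z}$ the unit vector along the axis. Equation (\ref{EPJ}) gives
$E=M(u)$, ${\bf P}=0$, and ${\bf J}=M(u)\,a\,\hat{\bf z}$. The seven functions
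formed by $1$ and the components of $\n$ and $\hat{\bf z}-\n\cos\theta$ are
linearly independent. Since $m$ is free, any smooth history $E(u)$, ${\bf P}(u)$,
${\bf J}(u)$ is realized by an exact solution, although $\mu\ge0$ is then a
further restriction.

Finally, (\ref{mu}) and (\ref{EPJ}) give the total power output,
\be
W=-\frac{dE}{du}=\langle K\rangle+\langle|N|^2\rangle .
\ee
The first term is carried by the null fluid and the second by electromagnetic
waves, which are absent in spherical symmetry. In case $(a)$, equation (\ref{U})
gives the energy within a finite radius as
$\frac12rf=M-(q_e^2+q_m^2)/(2r)$, and $W=-\dot M$. These are the results of CV.

\end{document}
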